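\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\def\cO{\mathcal{O}}\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}\def\cM{\mathcal{M}}\def\cV{\mathcal{V}}\def\cN{\mathcal{N}}
\def\C{\mathbb{C}}\def\P{\mathbb{P}}\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\K{\mathbb{K}}
\def\cm{\mathfrak{m}}\def\cp{\mathfrak{p}}\def\ca{\mathfrak{a}}\def\frD{\mathfrak{D}}
\def\Db{\Delta^{\bot}}\def\smin{\setminus}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\hgt}{ht}

\title{Degenerations of the transversal singularity type. A purity theorem}
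\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a hypersurface $X$ have generically ordinary singularities of multiplicity $p\ge3$ along a locally irreducible subvariety $Z$. Kerner and N\'emethi defined the discriminant of the transversal type, a divisor on $Z$, assuming that $Z$ is a locally complete intersection. We drop this assumption and prove purity: the locus where the transversal type degenerates, or where $Z$ is not a complete intersection, has codimension at most two in $Z$ at each of its points. This fails for $p=2$.

As a consequence we classify the projective hypersurfaces with empty discriminant, for $p\ge3$ and $\dim Z\ge2$. We also treat complete intersections $X$, arbitrary plane curve transversal types, and analytically constant transversal types. The main tool is a criterion for complete intersections, in terms of the conormal bundle on a finite \'etale cover, which we prove by reduction to positive characteristic.
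\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{The setup}
Let $M$ be a complex manifold, or a smooth variety over an algebraically closed field $\K$ of characteristic zero. Let $X\subset M$ be singular along a subvariety $Z$ of positive dimension. We ask where the transversal type of $X$ along $Z$ can degenerate.

Suppose the generic transversal type is an ordinary multiple point. If $Z$ is a locally complete intersection, the answer is given in \cite{KN}: the degenerations form a Cartier divisor $\Db\subset Z$, the pullback of the classical discriminant. However, a singular locus has no a priori reason to be a complete intersection. Without this assumption the degenerations can occur in high codimension.

\begin{Example}\label{Ex.det}
Let $X\subset\C^9$ be the hypersurface of degenerate $3\times3$ matrices. Its singular locus $Z$ consists of the matrices of rank $\le1$, and $\dim Z=5$. At each point of $Z\smin\{0\}$ the transversal type is $A_1$. Yet $Z$, of codimension $4$, needs $9$ equations at the origin. Thus the only bad point has codimension $5$ in $Z$. Symmetric $3\times3$ matrices give such a point in codimension $3$.
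\end{Example}

\begin{Example}\label{Ex.cubic}
Let $X\subset\C^4$ be the discriminant of binary cubics. Here $Z$ is the cone over the twisted cubic, which is not a complete intersection. The transversal type is $A_2$ at each point of $Z\smin\{0\}$. The bad point has codimension $2$ in $Z$.
\end{Example}

We prove that the behaviour of Example \ref{Ex.det} is impossible for ordinary points of any higher multiplicity. If nothing goes wrong in codimension one and two, then nothing goes wrong at all.

\subsection{Assumptions}\label{Sec.Assumptions}
Let $X=\{f_1=\dots=f_r=0\}\subset M$. Let $Z\subset X$ be a reduced closed subspace, of pure codimension $k>r$ in $M$. Fix positive integers $p_1,\dots,p_r$.

\begin{Definition}
The tuple $f=(f_1,\dots,f_r)$ is \emph{ordinary along $Z$ at a point} $o\in Z$ if:
\begin{itemize}
\item $(Z,o)$ is a complete intersection, with ideal $I=(g_1,\dots,g_k)$;
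\item $f_i\in I^{p_i}$ for each $i$, say $f_i=\sum_{|m|=p_i}a_{i,m}g^m$;
\item the forms $F_i=\sum a_{i,m}(o)y^m$ define a smooth complete intersection of codimension $r$ in $\P^{k-1}$.
\end{itemize}
The remaining points of $Z$ form the \emph{degeneration locus} $\cD\subset Z$.
\end{Definition}

We make two assumptions.
\begin{itemize}
\item The tuple $f$ is ordinary at the generic points of $Z$.
\item $\sum(p_i-1)\ge2$. For a hypersurface this means $p\ge3$.
\end{itemize}
Suppose $p_1=\dots=p_r$, for example $r=1$. Then $\cD$ depends only on $X$ and $Z$. In this case $Z\smin\cD$ is exactly the set of points where the assumptions of \cite{KN} hold and $\Db$ is absent.

\subsection{The purity theorem}

\begin{Theorem}\label{Thm.Purity}
Under the assumptions of \S\ref{Sec.Assumptions}, let $o\in Z$, and suppose that near $o$ the locus $\cD$ has codimension $\ge3$ in $Z$. Then $(Z,o)$ is a union of complete intersections that meet only inside $\cD$, and $f$ is ordinary at $o$ along each of them. In particular, if the germ of $Z\smin\cD$ at $o$ is connected, then $o\notin\cD$.
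\end{Theorem}

\begin{Corollary}\label{Cor.Purity}
Suppose that at each point $Z$ is either unibranch or satisfies Serre's condition $S_2$. (For example, $Z$ is normal or Cohen--Macaulay.) Then every irreducible component of $\cD$ has codimension $\le2$ in $Z$.
\end{Corollary}

The bound does not depend on $k$, on the multiplicities, or on $\dim M$. For example, let $(Z,o)$ be a normal isolated singularity of dimension $\ge3$ that is not a complete intersection. Then for \emph{every} $f$ as in \S\ref{Sec.Assumptions} the transversal type degenerates along a divisor through $o$.

Applied to cones, the theorem determines when the discriminant is empty.

\begin{Corollary}\label{Cor.Projective}
Let $f$ be a form of degree $d$ on $\P^n$. Let $Z\subset\P^n$ be reduced and connected, of pure dimension $n-k\ge2$. The hypersurface $\{f=0\}$ is ordinary of multiplicity $p\ge3$ along $Z$ at all points if and only if
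\[
I_Z=(g_1,\dots,g_k)\quad\text{and}\quad f=F(g_1,\dots,g_k),
\]
where the $g_j$ are forms of degree $d/p$, and $F$ is a form of degree $p$ with constant coefficients that defines a smooth hypersurface in $\P^{k-1}$.
\end{Corollary}

\subsection{Non-ordinary transversal types}
The complete intersection property is forced for many other transversal types. These include all the types that occur in codimension one on a reduced hypersurface.

\begin{Theorem}\label{Thm.NonOrdinary}
Let $X=\{f=0\}\subset(\C^N,o)$ be a reduced hypersurface germ, and let $Z$ be an irreducible component of $\Sing(X)$. Let $W\subset Z$ be an analytic subset of codimension $\ge3$ that contains $\Sing(Z)$. Suppose one of the following holds.
\begin{enumerate}
\item $\dim Z=N-2$, and locally along $Z\smin W$ the hypersurface is a $\mu$-constant family of plane curve singularities.
\item Near each point of $Z\smin W$ there are coordinates $(x,y)$ with $Z=\{y=0\}$ and $f=F(y)$. Here $F$ is a fixed isolated singularity whose Hessian has rank $\le1$.
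\end{enumerate}
Then $(Z,o)$ is a normal complete intersection.
\end{Theorem}

In (2) the germ $F$ can be any isolated singularity of multiplicity $\ge3$. By Example \ref{Ex.cubic} the bound $3$ is sharp in both parts.

\subsection{A criterion for complete intersections}
Both theorems rest on the following statement. Call a vector bundle \emph{unipotent} if it is an iterated extension of trivial line bundles. Call it \emph{virtually unipotent} if it becomes unipotent on a finite \'etale cover.

\begin{Definition}
Let $R$ be a regular ring and $Y=\Spec R$. A pair $(W,U)$ is \emph{admissible of codimension $k$} if:
\begin{itemize}
\item $W\subset Y$ is a closed subset of codimension $\ge k+3$;
\item $U\subset Y\smin W$ is a closed subscheme, regularly embedded of codimension $k$;
\item the conormal bundle of $U$ is virtually unipotent.
\end{itemize}
\end{Definition}

\begin{Theorem}\label{Thm.Criterion}
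Let $R$ be a strictly henselian regular local ring containing a field. Let $(W,U)$ be admissible of codimension $k$. Then each connected component of $U$ equals $V(g_1,\dots,g_k)\smin W$, for some regular sequence $g_1,\dots,g_k\in R$.
\end{Theorem}

Nothing is assumed about the closure of $U$, in particular about its depth. The idea of the proof is a count of lengths in characteristic $\ell$. The Frobenius pullback of $\cO_U$ is built from only $\ell^k$ copies of $\cO_U$, after passing to the cover. On the other hand, the pullback multiplies the length of $H^1$ by at least $\ell^{k+3}$. Hence $H^1$ vanishes, and this vanishing produces the equations.

Two questions are left open. We do not know whether a component of codimension two can occur in Corollary \ref{Cor.Purity}. We also do not treat non-ordinary transversal types with varying moduli, other than plane curves.

\subsection{History and motivation}
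\begin{itemize}
\item The scheme $\Db$ was constructed in \cite{KN}, and its class was computed in \cite{KKN}. Both papers assume that $Z$ is a locally complete intersection. The extension to Gorenstein $Z$ is posed as a task in \cite[\S1.3]{KKN}. For curves $Z$ and transversal type $A_1$, the effects of dropping the assumption were studied in \cite{deJong}.
\item The models for our statement are the purity theorems of Zariski--Nagata and Grothendieck, \cite[X.3.4]{SGA2}. The latter says that a complete intersection acquires no new finite \'etale covers when a subset of codimension $\ge3$ is removed. In Theorem \ref{Thm.Criterion} the complete intersection property is part of the conclusion.
\item An ideal $I$ of a regular local ring is a complete intersection if $I/I^2$ is free over $R/I$, \cite{Vasconcelos}, or just has finite projective dimension, \cite{Briggs}. These are conditions at the closed point, where we have no information.
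\item Faltings proved that a submanifold of $\P^n$ of codimension $\le n/2$, with normal bundle $\oplus\,\cO(a_i)$, is a complete intersection, \cite{Faltings}. See also \cite{BP}, \cite{Badescu}. We need a local statement, in arbitrary codimension, that allows monodromy.
\item Corollary \ref{Cor.Projective} resembles the theorem that a codimension one foliation of $\P^n$ with a Kupka component has a rational first integral. See \cite{LinsNeto} and the references there.
\item The use of Frobenius to control local cohomology, followed by transfer to characteristic zero, goes back to \cite{PS}. Our treatment of the node in \S\ref{Sec.Node} is the connectedness argument of \cite{FH}.
\end{itemize}

\section{Preliminaries}

\subsection{Nondegenerate forms}
Let $\cV=\oplus_{i=1}^r\Sym^{p_i}(\K^k)$, with $p_i$ as in \S\ref{Sec.Assumptions}. (In the analytic case $\K=\C$.) Let $\cV^\circ\subset\cV$ be the set of tuples that define a smooth complete intersection of codimension $r$ in $\P^{k-1}$. Its complement is a hypersurface $\{\frD=0\}$, the classical discriminant, \cite{Benoist}, \cite[\S3]{KN}. Thus $\cV^\circ$ is affine.

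\begin{Lemma}\label{Lem.Stabilizer}
The group $GL_k$ acts on $\cV^\circ$ with finite stabilizers.
\end{Lemma}
\begin{proof}
Consider a tuple in $\cV^\circ$ as a map $F:\K^k\to\K^r$. Its critical locus meets $F^{-1}(0)$ only at the origin. By homogeneity $F$ is finite on the critical locus. By generic smoothness this locus has dimension $\le r-1$.

Thus the maximal minors of the Jacobian matrix generate an ideal of the maximal possible height, $k-r+1$. Therefore the Buchsbaum--Rim complex of this matrix is exact, \cite[Theorem A2.10]{Eisenbud}. So the module of polynomial vector fields that kill all the $F_i$ is generated by fields whose coefficients are maximal minors. These have degree $\sum(p_i-1)\ge2$. Hence no nonzero linear vector field kills $F$, and the stabilizer has zero Lie algebra.
\end{proof}

\subsection{Local neighborhoods}\label{Sec.Local}
Given $o\in M$, we work with the analytic local ring of $M$ at $o$, or with the henselization of the algebraic one. This ring $R$ is regular and strictly henselian. Germs are regarded as subschemes of $\Spec R$.

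The locus $\cD$ has the same equations in $\Spec R$ as near $o$. Indeed, the part of $Z$ where it is a complete intersection is covered by finitely many sets $\{u\ne0\}$, $u\in R$, on each of which $I_Z$ is generated by $k$ elements $g_1,\dots,g_k$. Powers of a complete intersection ideal have no embedded primes. Thus, after replacing $u$ by a power, $uf_i\in(g)^{p_i}$. Evaluate $\frD$ on the coefficients of these expansions, and multiply the result by $u$. The functions so obtained cut out $\cD$ in $Z$.

\subsection{Finiteness of cohomology}
\begin{Lemma}\label{Lem.Finite}
Let $R$ be regular, and let $W\subset\Spec R$ be closed, of codimension $\ge k+3$. Let $U\subset\Spec R\smin W$ be closed and regularly embedded of codimension $k$. For any vector bundle $\cM$ on $U$, the $R$-modules $H^0(U,\cM)$ and $H^1(U,\cM)$ are finitely generated. The second one is supported on $W$.
\end{Lemma}
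\begin{proof}
Let $W=V(\ca)$, and extend $\cM$ to a finitely generated $R$-module $P$. Grothendieck's finiteness theorem, \cite[9.5.2]{BS}, says that $H^i_\ca(P)$ is finitely generated for
\[
i<\min_{\cp\notin W}\big(\operatorname{depth}P_\cp+\hgt((\ca+\cp)/\cp)\big).
\]
For $\cp\in U$ this sum is at least $(\hgt\cp-k)+(k+3-\hgt\cp)=3$. Now $H^1(U,\cM)=H^2_\ca(P)$, and the cokernel of $P\to H^0(U,\cM)$ is $H^1_\ca(P)$.
\end{proof}

\subsection{The Frobenius map}\label{Sec.Frobenius}
Let $R$ be a regular ring of prime characteristic $\ell$. Let $\phi$ be the absolute Frobenius of $Y=\Spec R$. It is flat, \cite{Kunz}. For an ideal $J$ one has $\phi^*(R/J)=R/J^{[\ell]}$, where $J^{[\ell]}$ is generated by the $\ell$'th powers of the elements of $J$. We use three facts.
\begin{itemize}
\item[(F1)] $H^i(Y\smin W,\phi^*\cM)=\phi^*H^i(Y\smin W,\cM)$ for a coherent sheaf $\cM$. This is flat base change.
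\item[(F2)] If $P_\cp$ has finite length $\lambda$ over $R_\cp$, then $(\phi^*P)_\cp$ has length $\ell^{\hgt\cp}\lambda$. By flatness it suffices to check this for the residue field.
\item[(F3)] Let $\cI$ be the ideal of a regular embedding of codimension $k$, and put $\cC=\cI/\cI^2$. The $\cI$-adic graded algebra of $\cO/\cI^{[\ell]}$ is
\[
T(\cC):=\Sym(\cC)/(e^\ell:\ e\in\cC).
\]
Indeed, in a local basis $e_1,\dots,e_k$ of $\cC$ the leading terms $e_1^\ell,\dots,e_k^\ell$ form a regular sequence, so \cite{VV} applies.
\end{itemize}
The bundle $T(\cC)=\oplus T^j(\cC)$ has rank $\ell^k$. A local basis is given by the monomials in $e_1,\dots,e_k$ with exponents $<\ell$. If $\cC$ has unitriangular transition matrices, then so does each $T^j(\cC)$, in the lexicographic order of monomials. Thus $T^j(\cC)$ is unipotent whenever $\cC$ is.

\subsection{Heights under pullback}
\begin{Lemma}\label{Lem.Height}
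Let $A$ be a local ring of a smooth variety over $\Q$. Let $A\to R$ be a local homomorphism to a regular local ring. Then $\hgt\ca\ge\hgt(\ca R)$ for any proper ideal $\ca\subset A$.
\end{Lemma}
\begin{proof}
This is the usual reduction to the diagonal. Denote the variety by $V$, and put $n=\dim V$. Let $V_1\subset V$ be the closure of a component of $V(\ca)$, of codimension $h$. The scheme $V_1\times\Spec R$ is flat over $R$, with fibres of pure dimension $n-h$. So its dimension at the closed point of the graph of $\Spec R\to V$ is $\dim R+n-h$. The graph is locally defined by $n$ equations. Hence $\dim R/\ca R\ge\dim R-h$.
\end{proof}

\section{The criterion for complete intersections}

Fix $k$. We say that a finite algebra $B$ over a Noetherian ring $R$ \emph{splits at a prime} $\cp\subset R$ if, over the strict henselization $R'$ of $R_\cp$, the algebra $B\otimes R'$ is a finite product of rings of the form $R'/(g_1,\dots,g_k)$. Such a decomposition is defined over an \'etale neighborhood of $\cp$. Thus the primes at which $B$ splits form an open set.

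\subsection{Positive characteristic}

\begin{Proposition}\label{Prop.CharL}
Let $R$ be a regular ring of prime characteristic $\ell$, and let $(W,U)$ be admissible of codimension $k$. Then $H^0(U,\cO_U)$ splits at every prime of $R$.
\end{Proposition}
\begin{proof}
Passing to a strict henselization preserves the assumptions and commutes with cohomology. So we assume that $R$ is local and strictly henselian. Let $\cI$ be the ideal of $U$ in $Y\smin W$, and put $\cC=\cI/\cI^2$. Choose a finite \'etale cover $\pi:U'\to U$ such that $\pi^*\cC$ is unipotent. Regard $\cM=\pi_*\cO_{U'}$ as a sheaf on $Y\smin W$.

\smallskip
{\bf Step 1.} \emph{The sheaf $\phi^*\cM$ is an iterated extension of $\ell^k$ copies of $\cM$.}

The scheme $U'\times_{Y,\phi}Y$ is finite and \'etale over $V(\cI^{[\ell]})$. Its restriction to $U$ is the pullback of $U'$ under the Frobenius of $U$. As $\pi$ is \'etale, the relative Frobenius identifies this restriction with $U'$. Thus $\phi^*\cM$ is locally free over $\cO/\cI^{[\ell]}$, and the map
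\begin{equation}\label{Eq.RelFrob}
\phi^*\cM\to\cM,\qquad b\otimes a\mapsto ab^\ell,
\end{equation}
is surjective, with kernel $\cI\phi^*\cM$. By (F3) the quotients of the $\cI$-adic filtration of $\phi^*\cM$ are
\[
T^j(\cC)\otimes\cM=\pi_*T^j(\pi^*\cC).
\]
The bundles $T^j(\pi^*\cC)$ are unipotent, of total rank $\ell^k$. This proves the claim. It also shows that the kernel of \eqref{Eq.RelFrob} is an iterated extension of copies of $\cM$.

\smallskip
{\bf Step 2.} \emph{$H^1(U',\cO_{U'})=0$.}

The module $P=H^1(U',\cO_{U'})=H^1(U,\cM)$ is finitely generated and supported on $W$, by Lemma \ref{Lem.Finite}. Suppose $P\neq0$, and take a minimal prime $\cp$ of its support. Then $P_\cp$ has finite length $\lambda>0$, and $\hgt\cp\ge k+3$.

We compute the length of $H^1(Y\smin W,\phi^*\cM)_\cp$ in two ways. By (F1) and (F2) it equals $\ell^{\hgt\cp}\lambda$. By Step 1 it is at most $\ell^k\lambda$. This is a contradiction.

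\smallskip
{\bf Step 3.} \emph{The cover $\pi$ is trivial.}

Put $B=H^0(U',\cO_{U'})$. This is a finite $R$-algebra, by Lemma \ref{Lem.Finite}. By Steps 1 and 2 the kernel of \eqref{Eq.RelFrob} has no $H^1$. So \eqref{Eq.RelFrob} is surjective on global sections. By (F1) this means that $B$ is generated over $R$ by $\ell$'th powers. Hence $\Omega^1_{B/R}=0$.

A finite unramified algebra over a strictly henselian ring is a product of quotients of this ring. Therefore each connected component $U''$ of $U'$ satisfies $H^0(U'',\cO)=R/J$, for some proper ideal $J$. As $U''$ is finite over $Y\smin W$, we get $U''=V(J)\smin W$. Thus $U''\to U$ is an \'etale closed embedding, i.e.\ an isomorphism onto a connected component of $U$. Every component of $U$ arises in this way.

\smallskip
{\bf Step 4.} \emph{The ideal $J$ is generated by $k$ elements.}

Replace $U$ by the component $U''$. Now $H^0(U,\cO_U)=R/J$ and $H^1(U,\cO_U)=0$. Hence the unipotent bundle $\cC$ is trivial. Fix a global basis $e_1,\dots,e_k$ of it.

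Put $\cF^j=(\cI^j+\cI^{[\ell]})/\cI^{[\ell]}$. By (F1) we have $H^0(\cF^0)=R/J^{[\ell]}$, and thus $H^0(\cF^1)=J/J^{[\ell]}$. The quotients $\cF^j/\cF^{j+1}=T^j(\cC)$ are trivial bundles on $U$. So all the $\cF^j$ have vanishing $H^1$, and
\[
H^0(\cF^j)/H^0(\cF^{j+1})=H^0(U,T^j(\cC)).
\]
The right hand side is generated over $R$ by the monomials of degree $j$ in $e_1,\dots,e_k$.

Taking $j=1$, we lift $e_1,\dots,e_k$ to elements $g_1,\dots,g_k\in J$. As the filtration is finite, the monomials of positive degree in $g_1,\dots,g_k$ generate $H^0(\cF^1)$. That is, $J=(g_1,\dots,g_k)+J^{[\ell]}$. By Nakayama's lemma, $J=(g_1,\dots,g_k)$.
\end{proof}

\subsection{Smooth varieties over $\Q$}

\begin{Proposition}\label{Prop.Q}
Let $A$ be a local ring of a smooth variety over $\Q$, and let $(W,U)$ be admissible of codimension $k$ in $\Spec A$. Then $B=H^0(U,\cO_U)$ splits at the maximal ideal.
\end{Proposition}
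\begin{proof}
The algebra $B$ is finite over $A$, and $\Spec B$ coincides with $U$ away from $W$. Moreover $H^0_W(B)=H^1_W(B)=0$. Equivalently, the Koszul cohomology of $B$, with respect to generators of the ideal of $W$, vanishes in degrees $0$ and $1$.

Present $A$ as a localization of a smooth $\Z$-algebra $A_0$. We choose $A_0$ so that $W$, $U$, $B$, the cover and the filtration of the conormal bundle have models over it, with the same properties. Denote the first three models by $W_0$, $U_0$, $B_0$. By generic flatness, after inverting a positive integer, the following holds.
\begin{itemize}
\item $B_0$ is flat over $\Z$.
\item The reduction of $(W_0,U_0)$ modulo any prime $\ell$ is admissible of codimension $k$.
\item The two Koszul cohomology modules of $B_0/\ell B_0$ vanish. Thus $B_0/\ell B_0$ is the ring of global functions on the reduction of $U_0$.
\end{itemize}

Take a maximal ideal of $A_0$. It contains a prime number $\ell$. Let $A'$ be the strict henselization at this ideal, and let $B'$ be a local factor of $B_0\otimes A'$. By Proposition \ref{Prop.CharL}, the ring $B'/\ell B'$ is the quotient of $A'/\ell A'$ by $k$ elements. By Nakayama's lemma $B'=A'/J$ for some $J$. By flatness over $\Z$, the module $J/\ell J$ is the kernel of $A'/\ell A'\to B'/\ell B'$. Hence $J$ is generated by $k$ elements.

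Thus $B_0$ splits at every maximal ideal. By openness it splits at every prime.
\end{proof}

\subsection{Proof of Theorem \ref{Thm.Criterion}}
We can assume that $W$ and $U$ are non-empty.

\smallskip
{\bf Step 1.} \emph{The scheme $U$ is a disjoint union of schemes $V(g_1,\dots,g_k)\smin W$.}

In positive characteristic this is Proposition \ref{Prop.CharL}. Suppose $\Q\subset R$. By Popescu's theorem, \cite{Popescu}, a regular $\Q$-algebra is a filtered colimit of smooth ones. After localizing them we get $R=\varinjlim A_\alpha$, where each $A_\alpha$ is a local ring of a smooth $\Q$-variety and all the maps are local.

Let $Z$ be the schematic closure of $U$. It has pure codimension $k$. Lift generators of the ideals of $W$ and $Z$ to some $A_\alpha$. For all larger indices this gives compatible subschemes $W_\alpha,Z_\alpha\subset\Spec A_\alpha$. Put $U_\alpha=Z_\alpha\smin W_\alpha$. By Lemma \ref{Lem.Height},
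\[
\operatorname{codim}W_\alpha\ge k+3,\qquad\operatorname{codim}Z_\alpha\ge k.
\]

The fact that $U$ is locally defined by $k$ equations is expressed by finitely many identities in $R$. So it holds for $U_\alpha$ when $\alpha$ is large. Then $U_\alpha$ is regularly embedded of codimension $k$. The conormal bundles of the $U_\alpha$ and of $U$ are compatible with pullback, since the comparison maps are surjections of bundles of rank $k$.

The finite \'etale cover and the filtration descend to some $U_\alpha$, \cite[\S8 and 17.7.8]{EGA}. Then $(W_\alpha,U_\alpha)$ is admissible. By Proposition \ref{Prop.Q} it has the required decomposition over the strict henselization of $A_\alpha$. The map $A_\alpha\to R$ factors through this strict henselization, and we pull the decomposition back.

\smallskip
{\bf Step 2.} Take one non-empty piece $V(g_1,\dots,g_k)\smin W$. Each component of $V(g_1,\dots,g_k)$ has codimension $\le k$, so it does not lie in $W$. Thus it meets $U$ and has codimension exactly $k$. Therefore $g_1,\dots,g_k$ is a regular sequence. The piece is connected, by Hartshorne's connectedness theorem, \cite[Theorem 18.12]{Eisenbud}. \qed

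\section{Purity for the ordinary transversal type}

\subsection{The conormal bundle has finite structure group}
The transversal type can have moduli along $Z\smin\cD$. They cause no harm, because their moduli space is affine.

\begin{Proposition}\label{Prop.Finite}
In the setting of Theorem \ref{Thm.Purity}, let $U\subset\Spec R$ be a connected component of $Z\smin\cD$. Its conormal bundle $\cC$ becomes trivial on a finite \'etale cover.
\end{Proposition}
\begin{proof}
Put $G=GL_k$, and let $P\to U$ be the bundle of frames of $\cC$. The leading term of $f_i$ is a section of $\Sym^{p_i}\cC$. Writing these sections in a frame, we get an equivariant map $P\to\cV^\circ$. It induces a map $U\to\cV^\circ/\!/G$.

The target is affine, so this map factors through $\Spec B$, where $B=H^0(U,\cO_U)$. By Lemma \ref{Lem.Finite} the algebra $B$ is finite over $R$. As $U$ is connected, $B$ is a henselian local ring with residue field $\K$. Let $v\in\cV^\circ$ lie over the image of its closed point.

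By Lemma \ref{Lem.Stabilizer} all the orbits in $\cV^\circ$ have the same dimension, so they are closed. The stabilizer $H$ of $v$ is finite. Luna's slice theorem, \cite{Luna}, gives an $H$-invariant locally closed affine subvariety $S\ni v$ such that $S/H\to\cV^\circ/\!/G$ is \'etale and
\[
G\times^HS\ \cong\ \cV^\circ\times_{\cV^\circ/\!/G}S/H.
\]
As $B$ is henselian, the map $\Spec B\to\cV^\circ/\!/G$ lifts to $S/H$. We get equivariant maps $P\to G\times^HS\to G/H$. The preimage $U'\subset P$ of the base point of $G/H$ is an $H$-torsor over $U$. It is a finite \'etale cover, and the pullback of $P$ to it has a section.
\end{proof}

\subsection{Proof of Theorem \ref{Thm.Purity}}
Let $U$ be a connected component of $Z\smin\cD$. The locus $\cD$ has codimension $\ge k+3$ in $\Spec R$. So the pair $(\cD,U)$ is admissible, by Proposition \ref{Prop.Finite}. Theorem \ref{Thm.Criterion} gives $U=V(g)\smin\cD$, for a regular sequence $g=(g_1,\dots,g_k)$.

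The scheme $V(g)$ is Cohen--Macaulay and generically reduced. Hence it is reduced, and it is the closure of $U$. These closures cover $Z$ and meet only inside $\cD$.

The ideal $(g)^{p_i}$ has no embedded primes, and it contains $f_i$ at the generic points of $V(g)$. Hence $f_i=\sum_{|m|=p_i}a_{i,m}g^m$, with $a_{i,m}\in R$. The function $\frD(\{a_{i,m}\})$ on $V(g)$ does not vanish outside $\cD$, which has codimension $\ge3$. By Krull's principal ideal theorem it is a unit. Thus $f$ is ordinary along $V(g)$ at $o$. \qed

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{Cor.Purity}]
Suppose $\cD$ has a component of codimension $\ge3$. Take a point $o$ of it that lies on no other component. The germ of $Z\smin\cD$ at $o$ is connected. This is clear if $Z$ is unibranch, and under the condition $S_2$ it is Hartshorne's theorem. So Theorem \ref{Thm.Purity} gives $o\notin\cD$, a contradiction.
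\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor.Projective}]
The ``if'' part is immediate. For the converse, consider the affine cone $\hat Z\subset\K^{n+1}$. It has dimension $\ge3$, and $f$ is ordinary along it away from the vertex. The cones over the irreducible components of $Z$ are unibranch at the vertex. As $Z$ is connected, so is the punctured germ of $\hat Z$. By Theorem \ref{Thm.Purity}, $f$ is ordinary at the vertex as well.

Thus $I_Z$ is generated by forms $g_1,\dots,g_k$, of degrees $d_1,\dots,d_k$. Moreover $f=\sum_{|m|=p}a_mg^m$, where $a_m$ is a form of degree $d-\sum m_jd_j$. The form $F=\sum a_m(0)y^m$ is nondegenerate. It involves only monomials with $\sum m_jd_j=d$. So it is fixed by the substitutions $y_j\mapsto t^{pd_j-d}y_j$, $t\in\K^*$. By Lemma \ref{Lem.Stabilizer}, $pd_j=d$ for all $j$. Therefore all the $a_m$ are constants.
\end{proof}

\section{Non-ordinary transversal types}

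Here we prove Theorem \ref{Thm.NonOrdinary}. Fix small representatives of the germs. Let $\cN$ be the normal bundle of the manifold $U=Z\smin W$, and let $k$ be its rank.

\subsection{From the manifold to the spectrum}
\begin{Lemma}\label{Lem.Analytic}
If the holomorphic bundle $\cN$ becomes unipotent on a finite unramified cover $U'\to U$, then $(Z,o)$ is a normal complete intersection.
\end{Lemma}
\begin{proof}
By the theorem of Grauert and Remmert, \cite[XII.5.4]{SGA1}, the cover extends to a finite map $Z'\to Z$, with $Z'$ normal. The complement of $U'$ in $Z'$ has codimension $\ge3$. The pullback $\cC'$ of $I_Z/I_Z^2$ is a coherent sheaf on $Z'$, and it is unipotent over $U'$.

A subbundle of $\cC'|_{U'}$ is determined by the ratios of its Pl\"ucker coordinates in a meromorphic frame of $\cC'$. By Levi's theorem these ratios are meromorphic on $Z'$. So the filtration extends to a filtration of $\cC'$ by coherent subsheaves. By normality, the sections that trivialize its quotients over $U'$ extend to the reflexive hulls of these quotients.

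All these data are now defined over $R=\cO_{\C^N,o}$. The loci where the cover is not \'etale, or where the sections do not give trivializations, are cut out by coherent ideals and lie over $W$. Thus the pair $(W,Z\smin W)$ is admissible in $\Spec R$. As $Z$ is irreducible, Theorem \ref{Thm.Criterion} shows that it is a complete intersection. It is smooth in codimension one, hence normal.
\end{proof}

\subsection{Analytically constant transversal types}
We prove part (2). Let $(x,y)\mapsto(x',y'(x,y))$ be the transition between two of the given coordinate systems. For a fixed $x$, the map $y\mapsto y'(x,y)$ is an automorphism of $(\C^k,0)$ that preserves $F$. Its linear part is the transition matrix of $\cN$.

Let $\cm$ be the maximal ideal of $\C\{y\}$. Choose $n$ with $\cm^{n+1}\subset\cm^2\cdot(\partial_1F,\dots,\partial_kF)$. Consider the stabilizer of the $n$-jet of $F$ in the group of $n$-jets of automorphisms. Its image $G\subset GL_k$ is an algebraic group, and it contains all the transition matrices.

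An element of the Lie algebra of $G$ is the linear part of a vector field $v$ with $v(F)\in\cm^{n+1}$. After changing $v$ by terms of order $\ge2$ we can assume $v(F)=0$. The partial derivatives of $F$ form a regular sequence. Hence $v=A(y)\nabla F$, with $A$ skew-symmetric. The Hessian of $F$ at the origin has the form $ww^t$, for a vector $w$. So the linear part of $v$ is $A(0)ww^t$. Its square is zero, since $w^tA(0)w=0$.

Thus the identity component $G^0$ is unipotent. On the finite cover of $U$ defined by $G/G^0$, the structure group of $\cN$ reduces to $G^0$. Now apply Lemma \ref{Lem.Analytic}. \qed

\subsection{Plane curves other than the node}
We prove part (1) when the transversal type is not $A_1$. A $\mu$-constant family of plane curve germs is equisingular, \cite{Zariski}, \cite[\S3.7]{Teissier}. That is, the minimal embedded resolutions of the fibres fit into a sequence of blowups whose centres are unramified over $U$.

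Pass to a finite unramified cover of a neighborhood of $U$. Then we can assume that the centres, and the double points of the total transform of $X$, form disjoint sections over $U$. Each exceptional divisor is a $\P^1$-bundle over $U$.

\smallskip
{\bf Step 1.} Let $\sigma$ be a section of double points, where the components $D$ and $D'$ of the total transform cross. Call $\sigma$ \emph{good} if the line bundles $\cO(D)|_\sigma$ and $\cO(D')|_\sigma$ have finite order. We claim that all these sections are good.

Near $\sigma$ the divisor of $f$ is $mD+m'D'$, with $m,m'>0$. So $\cO(mD+m'D')|_\sigma$ is trivial. Also, $\cO(D')|_\sigma$ is the normal bundle of $\sigma$ in $D$. Thus $\sigma$ is good if and only if its normal bundle in $D$ has finite order.

Two disjoint sections of a $\P^1$-bundle have mutually inverse normal bundles. This has two consequences for an exceptional divisor $D$.
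\begin{itemize}
\item If one section of double points on $D$ is good, then all of them are.
\item If $D$ carries three such sections, then their normal bundles have order $\le2$. So they are good.
\end{itemize}
The curve is singular and is not a node. Hence the last exceptional curve of its minimal resolution meets the rest of the total transform in at least three points. As the exceptional locus is connected, the claim follows.

\smallskip
{\bf Step 2.} Let $E=\P(\cN)$ be the first exceptional divisor. Its strict transform $\tilde E$ is isomorphic to $E$. Take a section of double points $\sigma\subset\tilde E$. It corresponds to a line subbundle $L\subset\cN$.

The normal bundle of $\sigma$ in $E$ is $\nu=L^{-1}\otimes(\cN/L)$, and $\cO(E)|_\sigma=L$. Each later blowup along $\sigma$ twists the latter bundle by $\nu^{-1}$. So $\cO(\tilde E)|_\sigma=L\otimes\nu^{-a}$ for some $a\ge0$. As $\sigma$ is good, $\nu$ and $L$ have finite order. Then so does $\cN/L$.

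A line bundle of finite order becomes trivial on a finite unramified cover. Hence Lemma \ref{Lem.Analytic} applies. \qed

\subsection{The node}\label{Sec.Node}
It remains to prove part (1) for the transversal type $A_1$. Let $\tilde X\to X$ be the normalization, and put $\Gamma=\tilde X\times_{\C^N}\tilde X$. The pairs of distinct points over $U$ form a double cover $\Gamma^\circ$ of $U$. This set is open and closed in the part of $\Gamma$ that lies over $X\smin W$. Take a point $(a,b)$ of its closure over $o$.

The germ $(\tilde X,a)\times(\tilde X,b)$ is irreducible of dimension $2N-2$, and $\Gamma$ is cut out in it by $N$ equations. By Grothendieck's connectedness theorem, \cite[XIII.2.1]{SGA2}, the germ of $\Gamma$ cannot be disconnected by removing a subset of dimension $<N-3$. We have $\dim W\le N-5$. So, away from $W$, this germ coincides with $\Gamma^\circ$.

In particular the germ does not contain the diagonal, so $a\neq b$. Let $\{g_a=0\}$ and $\{g_b=0\}$ be the corresponding branches of $(X,o)$. Their intersection lies in $Z$ and has dimension $N-2$, so it equals $Z$. The two branches are transversal along $U$. Hence the complete intersection ideal $(g_a,g_b)$ is generically radical, and therefore equals $I_Z$. Normality follows as in Lemma \ref{Lem.Analytic}. \qed

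\begin{thebibliography}{99}

\bibitem[B\u{a}descu]{Badescu} L. B\u{a}descu, {\em On the normal bundle of submanifolds of $\P^n$.} Proc. Amer. Math. Soc. 136 (2008), 1505--1513.

\bibitem[Basili-Peskine]{BP} B. Basili, C. Peskine, {\em D\'ecomposition du fibr\'e normal des surfaces lisses de $\P_4$ et structures doubles sur les solides de $\P_5$.} Duke Math. J. 69 (1993).

\bibitem[Benoist]{Benoist} O. Benoist, {\em Degr\'es d'homog\'en\'eit\'e de l'ensemble des intersections compl\`etes singuli\`eres.} Ann. Inst. Fourier 62 (2012), 1189--1214.

\bibitem[Briggs]{Briggs} B. Briggs, {\em Vasconcelos' conjecture on the conormal module.} Invent. Math. 227 (2022); arXiv:2006.04247.

\bibitem[Brodmann-Sharp]{BS} M. Brodmann, R. Sharp, {\em Local cohomology.} Cambridge University Press, 1998.

\bibitem[EGA]{EGA} A. Grothendieck, J. Dieudonn\'e, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV.} Publ. Math. IH\'ES 28 (1966), 32 (1967).

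\bibitem[Eisenbud]{Eisenbud} D. Eisenbud, {\em Commutative algebra. With a view toward algebraic geometry.} Springer, 1995.

\bibitem[Faltings]{Faltings} G. Faltings, {\em Ein Kriterium f\"ur vollst\"andige Durchschnitte.} Invent. Math. 62 (1981), 393--401.

\bibitem[Fulton-Hansen]{FH} W. Fulton, J. Hansen, {\em A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings.} Ann. of Math. 110 (1979), 159--166.

\bibitem[de Jong]{deJong} Th. de Jong, {\em The virtual number of $D_\infty$ points I.} Topology 29 (1990), 175--184.

\bibitem[K.K.N.]{KKN} M. Kazarian, D. Kerner, A. N\'emethi, {\em Discriminant of the ordinary transversal singularity type. The global equivalence class.} arXiv:1308.6045.

\bibitem[K.N.]{KN} D. Kerner, A. N\'emethi, {\em Discriminant of the ordinary transversal singularity type. The local aspects.} arXiv preprint, 2017.

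\bibitem[Kunz]{Kunz} E. Kunz, {\em Characterizations of regular local rings of characteristic $p$.} Amer. J. Math. 91 (1969), 772--784.

\bibitem[Lins Neto]{LinsNeto} A. Lins Neto, {\em Local transversely product singularities.} arXiv:1810.04193.

\bibitem[Luna]{Luna} D. Luna, {\em Slices \'etales.} Bull. Soc. Math. France, M\'emoire 33 (1973), 81--105.

\bibitem[Peskine-Szpiro]{PS} C. Peskine, L. Szpiro, {\em Dimension projective finie et cohomologie locale.} Publ. Math. IH\'ES 42 (1973), 47--119.

\bibitem[Popescu]{Popescu} D. Popescu, {\em General N\'eron desingularization and approximation.} Nagoya Math. J. 104 (1986), 85--115.

\bibitem[SGA1]{SGA1} A. Grothendieck, {\em Rev\^etements \'etales et groupe fondamental.} Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA2]{SGA2} A. Grothendieck, {\em Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux.} North-Holland, 1968.

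\bibitem[Teissier]{Teissier} B. Teissier, {\em The hunting of invariants in the geometry of discriminants.} Real and complex singularities (Oslo, 1976), 565--678. Sijthoff and Noordhoff, 1977.

\bibitem[Valabrega-Valla]{VV} P. Valabrega, G. Valla, {\em Form rings and regular sequences.} Nagoya Math. J. 72 (1978), 93--101.

\bibitem[Vasconcelos]{Vasconcelos} W. Vasconcelos, {\em Ideals generated by $R$-sequences.} J. Algebra 6 (1967), 309--316.

\bibitem[Zariski]{Zariski} O. Zariski, {\em Studies in equisingularity II.} Amer. J. Math. 87 (1965), 972--1006.

\end{thebibliography}
\end{document}
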